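\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.3in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\chicf}{\chi_{\mathrm{cf}}}
\newcommand{\out}{\operatorname{out}}

\begin{document}

\title[Conflict-free colorings and $\{1,4\}$-factors]{A complete Brooks type theorem for conflict-free colorings, and $\{1,4\}$-factors in $5$-regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f(r,\Delta)$ be the largest conflict-free chromatic number of an $r$-uniform hypergraph of maximum degree $\Delta$. Pach and Tardos proved that $f(r,\Delta)\le\Delta+1$. We determine all cases of equality: for $r\ge2$ it holds exactly when $r=2$, or $\Delta=1$, or $\Delta=2$ and $r\notin\{3,5\}$. This answers two questions of Axenovich and Rollin. The case $(r,\Delta)=(5,2)$ is the statement that every $5$-regular graph has a $\{1,4\}$-factor, which was the smallest open case of a conjecture of Akbari and Kano. We also determine $f(r,\Delta)$ up to an absolute constant factor for all $r$ and $\Delta$.
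\end{abstract}

\maketitle

\section{Introduction}

A coloring of the vertices of a hypergraph $\HH$ is \emph{conflict-free} if in every edge some color occurs exactly once. We write $\chicf(\HH)$ for the least number of colors in such a coloring, and $\Delta(\HH)$ for the maximum vertex degree. The greedy bound for proper colorings of graphs has the following analogue.

\begin{theorem}[Pach and Tardos \cite{PT}]\label{thm:PT}
Every hypergraph $\HH$ satisfies $\chicf(\HH)\le\Delta(\HH)+1$.
\end{theorem}

In the spirit of Brooks' theorem, Axenovich and Rollin asked when this bound can be improved for uniform hypergraphs. They studied
\[
f(r,\Delta)=\max\{\chicf(\HH):\ \HH\text{ is $r$-uniform},\ \Delta(\HH)\le\Delta\}.
\]
(Requiring $\Delta(\HH)=\Delta$ gives the same function, since one can add a disjoint star.)

\begin{theorem}[Axenovich and Rollin \cite{AR}]\label{thm:AR}\leavevmode
\begin{enumerate}
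\item For fixed $r\ge3$, the function $f(r,\Delta)$ is $\Omega(\Delta^{1/\lceil r/2\rceil}/\ln\Delta)$ and $O(\Delta^{1/\lceil r/2\rceil})$.
\item We have $f(r,\Delta)=\Delta+1$ if $r=2$, and also if $\Delta=2$ and $r\notin\{3,5\}$.
\item We have $f(r,\Delta)\le\Delta$ if $r=3$ and $\Delta\ge2$, if $r=4$ and $\Delta\ge3$, and if $r$ is large and $\Delta\ge c_0\ln r$, where $c_0$ is an absolute constant.
\end{enumerate}
\end{theorem}

They asked whether $f(r,\Delta)\le\Delta$ for all $r,\Delta\ge3$, and they asked for the value of $f(5,2)$. We answer both questions and close the gap in (1). Our first result gives the order of magnitude of $f$, with constants that do not depend on $r$.

\begin{theorem}\label{thm:order}
There are absolute constants $c,C>0$ such that for all $r,\Delta\ge2$,
\[
c\,s\,\Delta^{1/s}\le f(r,\Delta)\le C\,s\,\Delta^{1/s},\qquad\text{where } s=\min\{\lceil r/2\rceil,\lceil\log_2\Delta\rceil\}.
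\]
\end{theorem}

Thus $f(r,\Delta)=\Theta(\Delta^{1/\lceil r/2\rceil})$ for fixed $r$, and $f(r,\Delta)=\Theta(\log\Delta)$ whenever $r\ge\log_2\Delta$. Our main result decides, for every pair $(r,\Delta)$, whether Theorem~\ref{thm:PT} is tight.

\begin{theorem}\label{thm:main}
Let $r\ge2$ and $\Delta\ge1$. Then $f(r,\Delta)=\Delta+1$ if and only if
\[
r=2,\qquad\text{or}\qquad\Delta=1,\qquad\text{or}\qquad\Delta=2\text{ and }r\notin\{3,5\}.
\]
Moreover, $f(r,3)=3$ for every $r\ge3$.
\end{theorem}

Theorem~\ref{thm:main} rests on two independent results. An \emph{$\{a,b\}$-factor} of a graph is a spanning subgraph in which every degree is $a$ or $b$.

\begin{theorem}\label{thm:factor}
Every $5$-regular graph has a $\{1,4\}$-factor. Loops and parallel edges are allowed.
\end{theorem}

\begin{theorem}\label{thm:three}
Let $r\ge3$, and let $\HH$ be an $r$-uniform hypergraph with $\Delta(\HH)\le3$. Then the vertices of $\HH$ can be colored red, blue and white so that every edge contains exactly one red vertex or exactly one blue vertex.
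\end{theorem}

Section~\ref{sec:back} reviews earlier work and lists the tools we use. Section~\ref{sec:constr} contains the constructions for the lower bounds. The proofs of the theorems are in Sections~\ref{sec:order}--\ref{sec:three}.

\section{Background and previous results}\label{sec:back}

Conflict-free colorings originate in work of Even, Lotker, Ron and Smorodinsky \cite{ELRS} on frequency assignment. Kostochka, Kumbhat and \L uczak \cite{KKL} bounded $\chicf$ for uniform hypergraphs in terms of the number of edges meeting a given edge. For large $r$ their result gives $f(r,\Delta)=O(\log(r\Delta))$ in a wide range of $\Delta$. D\k{e}bski and Przyby\l o \cite{DP} proved a logarithmic bound for neighborhood hypergraphs of nearly regular graphs by coloring a random sample of the vertices; see also \cite{BGKM}. We combine this sampling idea with discrepancy to remove the dependence on $r$.

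Akbari and Kano \cite{AK} conjectured that for odd $r$ every $r$-regular graph has a $\{t,r-t\}$-factor. They proved this for even $t<r/2$ and for odd $t$ with $r/3\le t<r/2$. Axenovich and Rollin \cite{AR} found counterexamples for odd $t$ and $r\ge(t+1)(t+2)$. For $t=1$ this left only $r=5$. Bernshteyn et al.\ \cite{B+} stated that case as a separate conjecture, and restricted a minimal counterexample by replacing small pieces with smaller ones. Lemma~\ref{lem:ports} below is a reduction of the same kind.

We use two lemmas from the paper of Axenovich and Rollin.

\begin{lemma}[\cite{AR}]\label{lem:step}
If $f(r,\Delta)\le\Delta$, then $f(r,\Delta+1)\le\Delta+1$.
\end{lemma}

\begin{lemma}[\cite{AR}]\label{lem:LLL}
There is an absolute constant $C$ with $f(r,\Delta)\le Cr\Delta^{1/\lceil r/2\rceil}$ for all $r,\Delta\ge2$.
\end{lemma}

We also use the following classical results. The last three can be found in \cite{LP}. We write $e(A,B)$ for the number of edges between $A$ and $B$.

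\begin{itemize}[leftmargin=1.5em]
\item \emph{Beck--Fiala} \cite{BF}. If $\Delta(\HH)\le\Delta$ and $0\le x\le1$, then there is a vertex set $T$ with $\bigl||E\cap T|-x|E|\bigr|\le\Delta$ for every edge $E$.
\item \emph{Gallai--Edmonds.} Every graph $G$ has a vertex set $S$ such that each component of $G-S$ is factor-critical or has a perfect matching, and $S$ can be matched into distinct factor-critical components. (A graph is \emph{factor-critical} if deleting any one vertex leaves a graph with a perfect matching.)
\item \emph{Mendelsohn--Dulmage.} In a bipartite graph with classes $P$ and $Q$, if one matching covers $A\subseteq P$ and another covers $B\subseteq Q$, then some matching covers $A\cup B$.
\item \emph{Ore.} Let $\gamma$ assign nonnegative integers to the vertices of a bipartite multigraph with classes $P,Q$, where $\gamma(P)=\gamma(Q)$. A spanning subgraph with degrees $\gamma$ exists if and only if $\gamma(A)\le\sum_{p\in P}\min\{\gamma(p),e(A,p)\}$ for all $A\subseteq Q$.
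\end{itemize}

\section{Constructions}\label{sec:constr}

Let $r\ge2$ and $h=\lfloor r/2\rfloor$. The first construction replaces the random hypergraphs of \cite{KKL,AR}. Its analysis starts, as theirs does, from disjoint monochromatic triples.

\begin{lemma}\label{lem:power}
For every integer $g\ge1$ we have $f\bigl(r,(56g)^{2\lceil r/2\rceil}\bigr)>hg^2$.
\end{lemma}

\begin{proof}
Put $k=hg^2$, and split $5k$ vertices into $g$ groups of size $5hg$. A \emph{base} is a set of $2h$ vertices that meets at most two groups. For even $r$ the edges are the bases. For odd $r$ an edge is a base together with any further vertex. Each vertex lies in at most $g\binom{10hg}{2h-1}\le(28g)^{2h}$ bases. For odd $r$ it therefore lies in at most $10k(28g)^{2h}\le(56g)^{2h+2}$ edges.

In any $k$-coloring we can greedily find $k$ disjoint monochromatic triples. Mark two vertices of each triple. Some $h$ of the marked pairs lie in the union of the same two groups, so together they form a base. If $r$ is odd, add the third vertex of one of these $h$ triples. The resulting edge has no unique color.
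\end{proof}

The second construction uses the pigeonhole principle on sets of colors, as in \cite{DP}.

\begin{lemma}\label{lem:log}
If $n>2^{k+1}$, then $f(r,2n^2)>k$.
\end{lemma}

\begin{proof}
Take disjoint sets $V_1,\dots,V_n$ of size $h$, and fix $x_i\in V_i$. The edges are the sets $V_i\cup V_j$ if $r$ is even, and the sets $V_i\cup V_j\cup\{x_l\}$ if $r$ is odd, for distinct $i,j,l$. All degrees are at most $2n^2$. In a $k$-coloring, three of the sets $V_i$ carry the same set of colors, and they yield an edge with no unique color.
\end{proof}

\begin{lemma}\label{lem:53}
$f(5,3)\ge3$.
\end{lemma}

\begin{proof}
Take disjoint pairs $X,Y,Z$ and a further vertex $v$. The edges are $X\cup Y\cup\{v\}$, $Y\cup Z\cup\{v\}$, $X\cup Z\cup\{v\}$, and one $5$-subset of $X\cup Y\cup Z$. Consider a conflict-free $2$-coloring in which $v$ is red, and let $x,y,z\le2$ count the blue vertices of $X,Y,Z$. Then $x+y$, $y+z$ and $x+z$ lie in $\{1,4\}$. Their sum is even, so one of them is $4$, and then $x=y=z=2$. Hence the fourth edge is monochromatic, a contradiction.
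\end{proof}

\section{Proof of Theorem \ref{thm:order}}\label{sec:order}

\emph{Lower bound.} Lemma~\ref{lem:log} and the trivial bound $f\ge2$ give $f(r,\Delta)=\Omega(\log\Delta)$ uniformly in $r$. This suffices if $\Delta^{1/s}<56^2$, because $s\le\lceil\log_2\Delta\rceil$. Otherwise $s=\lceil r/2\rceil$, and Lemma~\ref{lem:power} with $g=\lfloor\Delta^{1/(2s)}/56\rfloor\ge1$ gives $f(r,\Delta)>\frac s2\Delta^{1/s}/112^2$.

\emph{Upper bound.} Let $K=\lceil100\ln\Delta\rceil$. If $r<2K$, then Lemma~\ref{lem:LLL} gives the result. So let $r\ge2K$. Then $s=\lceil\log_2\Delta\rceil$, and we must color with $O(K)$ colors.

We first find a vertex set $T$ and a number $L$ with $2K\le L\le4KΔ$ such that $L\le|E\cap T|\le3L$ for all edges $E$. If $r\le4K\Delta$, take all vertices and $L=r$. Otherwise take $L=2K\Delta$ and apply the Beck--Fiala theorem with $x=2L/r$.

Activate each vertex of $T$ independently with probability $2K/L$, and give each active vertex one of $k=50K$ colors uniformly at random. All other vertices share one extra color. The number $N$ of active vertices in an edge has mean between $2K$ and $6K$. By the Chernoff bounds, $K\le N\le12K$ fails with probability at most $2e^{-K/4}$. Given such an $N$, the probability that the active vertices of the edge receive at most $N/2$ colors is at most
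\[
\binom{k}{\lfloor N/2\rfloor}\Bigl(\frac N{2k}\Bigr)^N\le\Bigl(\frac{eN}{2k}\Bigr)^{N/2}\le e^{-K/2}.
\]
If they receive more than $N/2$ colors, then one of these is unique. So an edge fails with probability at most $3\Delta^{-25}$. Each edge shares a vertex of $T$ with at most $12K\Delta^2$ others, and the Local Lemma gives a conflict-free coloring with $50K+1$ colors. \qed

\section{Proof of Theorem \ref{thm:factor}}\label{sec:factor}

We prove the theorem for graphs that may also have \emph{semi-edges}, that is, edges with only one end. Degrees count half-edges, so a loop contributes two and a semi-edge one. Let $G$ be a $5$-regular graph without a $\{1,4\}$-factor that has as few vertices as possible.

We first show that bipartite subgraphs of $G$ have many half-edges leaving them. We then start from a matching and try to raise single degrees from $1$ to $4$. If this is never possible, a discharging argument gives a contradiction.

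\subsection{Reducible subgraphs}

Let $H$ be a subgraph of $G$, not necessarily induced. A \emph{port} of $H$ is a half-edge at a vertex of $H$ that does not belong to an edge of $H$. A set of ports is \emph{accepted} if one can add edges of $H$ to it so that every vertex of $H$ gets degree $1$ or $4$. The complement of an accepted set is accepted.

To \emph{replace} $H$, we delete its vertices and edges, join some of its ports in pairs, and attach the remaining ports, if any, to one new vertex of degree five. Pieces that contain no vertex are discarded. If $H$ has at least two vertices, then the new graph has a $\{1,4\}$-factor. This factor selects a set of ports of $H$ that is a union of pairs together with one or four of the ports at the new vertex. If all such sets are accepted, then $G$ has a $\{1,4\}$-factor, a contradiction.

For a set $A$ inside one class of a bipartite subgraph $H$, let $N(A)$ be its neighborhood in $H$. Let $\sigma(A)=|N(A)|-|A|$, and let $\partial(A)$ be the number of ports at $A$. The edges of $H$ at $A$ form a subgraph on $A\cup N(A)$ whose number of ports is
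\begin{equation}\label{eq:ports}
5\sigma(A)+2\partial(A).
\end{equation}

\begin{lemma}\label{lem:ports}
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every bipartite subgraph of $G$ with at least two vertices has at least eight ports. In particular, no two vertices are joined by parallel edges.
\item $G$ has no bipartite subgraph with classes $P,Q$ such that $|Q|=|P|+1$ and the only ports at $P$ are the two halves of a loop.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $H$ be a counterexample with the fewest vertices, with classes $P,Q$ and $|P|\ge|Q|$. Since $\partial(P)-\partial(Q)=5(|P|-|Q|)$, there are two cases.

\emph{Case 1: $|P|=|Q|$ and $\partial(P)=\partial(Q)\le3$.} By \eqref{eq:ports} and minimality, $\sigma(A)\ge1$ for $\emptyset\ne A\subsetneq Q$. By Hall's theorem, $H$ has a perfect matching, and so does $H-p-q$ for all $p\in P$ and $q\in Q$. Pair the ports at $P$ with those at $Q$. The empty set and each single pair are accepted. There are at most three pairs, so by taking complements every union of pairs is accepted. This is a contradiction.

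\emph{Case 2: $|P|=|Q|+1$ and $\partial(Q)\le1$.} Now $\sigma(A)\ge2$ for $\emptyset\ne A\subsetneq Q$. Every $p\in P$ has degree at least three in $H$, since otherwise $H-p$ is a smaller counterexample. By Hall's theorem every $H-p$ with $p\in P$ has a perfect matching, so each single port at $P$ is accepted. If $\partial(Q)=0$, we replace $H$ by one vertex and are done.

Otherwise let $\alpha$ be the port at $Q$, say at $q$. Pair it with any port $\beta$ at some $p\in P$, and attach the other five ports to a new vertex. It remains to show that $\{\alpha,\beta,\zeta\}$ is accepted for each of these five ports $\zeta$. If $\zeta$ is at $p'\ne p$, use a perfect matching of $H-q-p-p'$. If $\zeta$ is at $p$, we need a subgraph of $H$ with degree $3$ at $q$, degree $2$ at $p$, and degree $1$ elsewhere. Ore's condition holds for $A\subsetneq Q$ because $\sigma(A)\ge2$, and it holds for $A=Q$ because $p$ has at least two edges in $H$.

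(b) Let $H$ be a counterexample with the fewest vertices, and let $y\in P$ carry the loop. There are seven ports at $Q$. By \eqref{eq:ports}, part (a) and minimality,
\[
\sigma(P)=1,\qquad\sigma(B)\ge2\quad\text{for }\emptyset\ne B\subsetneq P.
\]
We discard the loop, pair two suitable ports $\alpha,\beta$ at $Q$, and attach the other five to a new vertex. Let $\zeta$ be one of these five, and let $q_\alpha,q_\beta,q_\zeta$ be the vertices carrying the three ports. The set $\{\zeta\}$ is accepted, since $H-q_\zeta$ has a perfect matching. It remains to show that $\{\alpha,\beta,\zeta\}$ together with the loop is accepted. For this we prescribe degree $2$ at $y$ and degree $1$ on the rest of $P$, and we check Ore's condition for sets $B\subseteq P$.

Suppose that some $q\in Q$ has at least two ports, and choose $\alpha,\beta$ at $q$. By (a) applied to $H-q$, the vertex $q$ has at least two edges in $H$. If $q_\zeta=q$, prescribe degree $1$ on all of $Q$. Otherwise prescribe $2$ at $q$, $0$ at $q_\zeta$, and $1$ elsewhere. In both cases Ore's condition follows from the bounds on $\sigma$.

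Suppose now that the seven ports are at distinct vertices. Prescribe $3$ at $q_\alpha$, $0$ at $q_\beta$ and $q_\zeta$, and $1$ elsewhere on $Q$. A set $B$ can violate Ore's condition only if
\begin{equation}\label{eq:viol}
y\in B,\qquad\sigma(B)=2,\qquad q_\beta\in N(B),\qquad e(B,q_\alpha)\le1.
\end{equation}
Consider the sets $B\ni y$ with $\sigma(B)=2$ such that some vertex of $Q$ with a port has at most one edge to $B$. If there is no such set, any $\alpha,\beta$ will do. Otherwise let $B_0$ be a maximal one, and put $P'=P\setminus B_0$ and $Q'=Q\setminus N(B_0)$. Then $|P'|\ge3$ and $|Q'|=|P'|-1$. The subgraph of $H$ on $P'\cup Q'$ has $5+2\partial(Q')$ ports, so $\partial(Q')\ge2$ by (a). Choose $\alpha$ and $\beta$ at $Q'$.

If $B$ satisfies \eqref{eq:viol}, then $q_\alpha$ has at most one edge to $B\cup B_0$, so $B\cup B_0\ne P$. Since $y\in B\cap B_0$, submodularity of $\sigma$ gives $\sigma(B\cup B_0)=2$. Also $B\not\subseteq B_0$, because $q_\beta\in N(B)$. This contradicts the maximality of $B_0$.
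\end{proof}

\subsection{An extremal partial factor}

Take $S$ from the Gallai--Edmonds theorem, ignoring loops and semi-edges, and let $\DD$ be the set of factor-critical components of $G-S$. Each $D\in\DD$, taken with all its loops, accepts every single port. Call $D$ \emph{free} if it has a semi-edge or has exactly one edge to $S$. A free component accepts a set that contains no edge to $S$.

If $D$ is not free, then its number $k(D)$ of edges to $S$ is odd and at least $3$. We call it \emph{small}, \emph{plain} or \emph{large} according as $k(D)=3$, $k(D)=5$ or $k(D)\ge7$. A plain component is a single vertex, since otherwise we could replace it by one. Likewise a small component is a single vertex with a loop, because it accepts any one and any two of its three ports.

Let $\Gamma$ be the bipartite multigraph formed by the edges between $S$ and $\DD$, with each member of $\DD$ contracted to a vertex. Call $F\subseteq E(\Gamma)$ \emph{admissible} if its degrees are
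\begin{itemize}
\item $1$ or $4$ on $S$, and exactly $1$ on plain and large components,
\item at most $2$ on small components, and at most $1$ on free components.
\end{itemize}
The plain and large components can be matched into $S$ by Hall's theorem. So an admissible set exists by the Mendelsohn--Dulmage theorem. An admissible set that covers all small components would extend to a $\{1,4\}$-factor of $G$. Choose an admissible $F$ that leaves the fewest small components uncovered, and let $d$ be an uncovered one.

Direct the edges of $F$ towards $S$ and the other edges of $\Gamma$ towards $\DD$. Let $Y$ be the set of vertices of $\Gamma$ from which $d$ can be reached. Then $Y$ contains no free component and no small component of $F$-degree $2$, since switching $F$ along a path from such a component to $d$ would improve $F$. So each component in $Y-d$ has $F$-degree $1$. All edges of $\Gamma$ at components in $Y$, and all edges of $F$ at vertices of $S\cap Y$, lie inside $Y$.

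Call a half-edge of $G$ at $S\cap Y$ \emph{dead} if it is not part of an edge of $\Gamma[Y]$. The \emph{cost} $c(s)$ of $s\in S\cap Y$ is its number of dead half-edges, plus $15$ if $s$ has $F$-degree $4$. The cost of a plain or large component $D$ is $k(D)-5$. The cost of a set is the sum of the costs of its members, and small components have cost $0$.

Let $Y$ contain $t$ small components and $w$ vertices of $F$-degree $4$. Counting edges of $F$ gives $|Y\cap\DD|-1=|Y\cap S|+3w$. Counting all edges of $\Gamma[Y]$ from both sides then gives
\begin{equation}\label{eq:total}
2t-c(Y)=5.
\end{equation}

\subsection{Nodes and cores}

Add a sink to the digraph $\Gamma[Y]$, with two arcs from $d$ and one arc from every other small component in $Y$. For $X\subseteq Y$, let $\out(X)$ be the number of arcs of this network that leave $X$. This function is submodular. Every vertex of $Y$ reaches $d$, so $\out(X)\ge1$ for $X\ne\emptyset$. For the same reason $\out(X)\ge2$ if $X$ contains a small component, and $\out(X)\ge3$ if it contains two.

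Every vertex of $Y$ lies in a set $X$ with $\out(X)\le2$. For components, and for vertices of $F$-degree $4$, a singleton works. Let $s\in S\cap Y$ have $F$-degree $1$, and suppose that it lies in no such set. Start with a path from $s$ through $d$ to the sink, and augment it twice. This gives an integral flow of value three that still uses an arc from $d$ to the sink. Switching $F$ along this flow raises the degree of $s$ to $4$ and covers $d$. The result is admissible and uncovers nothing, contrary to the choice of $F$.

A \emph{node} is a maximal set $N$ with $\out(N)=1$. By submodularity, nodes are disjoint, and by maximality no arc joins two of them. The nodes contain all plain and large components of $Y$ and all its vertices of $F$-degree $4$, and they contain no small component. A node is \emph{plain} if it is a single plain component.

Again by submodularity, each vertex outside the nodes lies in a unique maximal set $X$ with $\out(X)\le2$. We call these sets \emph{regions}. A region contains every node that it meets. The vertices of $S\cap X$ outside the nodes form the \emph{core} of $X$, if there are any. Thus $Y$ is partitioned into small components, nodes and cores.

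Let a node $N$ have $k$ edges to cores and $\lambda$ edges to small components, and let it contain $w'$ vertices of $F$-degree $4$. Exactly one arc leaves $N$, so counting edges of $F$ gives $|N\cap\DD|-|N\cap S|=3w'+1-\lambda$. Counting all edges gives
\begin{equation}\label{eq:node}
c(N)=k-5+4\lambda.
\end{equation}
We claim that $c(N)\ge2$ unless $N$ is plain. If $c(N)\le1$, then $N$ consists of plain components and vertices of $F$-degree $1$. So it spans a bipartite subgraph of $G$ with $k+\lambda+c(N)\le7$ ports, and it is a single vertex by Lemma~\ref{lem:ports}(a). A vertex of $S$ that forms a node by itself has cost at least $3$, so $N$ is plain. Hence a non-plain node has $k\ge7$ if $\lambda=0$, and $k\ge3$ if $\lambda=1$.

A \emph{neighbor} of a core $K$ is a node or small component joined to $K$ by an edge. A node that is a neighbor of $K$ is \emph{attached} to $K$ if it is also joined to a small component in the region of $K$.

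\subsection{Discharging}

Define $p(1),\dots,p(7)=-2,1,4,2,4,6,6$, and $p(e)=\lceil(4e-10)/3\rceil$ for $e\ge8$. Then
\begin{equation}\label{eq:p}
(4e-10)/3\le p(e)\le\min\{4e/3,\ 3e-5\}.
\end{equation}
Give charge $6$ to every small component in $Y$, and charge $-3c(v)$ to every other vertex $v\in Y$. By \eqref{eq:total}, the total charge is $15$. Each small component sends $2$ along each of its edges to a node. Each core $K$ pays the following amount to a neighbor $Z$ with $e(K,Z)=e$:
\begin{itemize}
\item $-2e$, if $Z$ is a small component;
\item $0$, if $Z$ is a plain node and $e\in\{2,3,5\}$;
\item $3e$, if $Z$ is attached to $K$ and $e\le2$, and $3e-5$, if $Z$ is attached to $K$ and $e\ge3$;
\item $p(e)$, in all other cases.
\end{itemize}
Small components end with charge $0$. We show that nodes and cores end with charge at most $0$, except for one core that ends with less than $15$. This is the required contradiction.

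\medskip
\emph{Nodes.} By \eqref{eq:node}, we must show that the cores pay at most $3(k-5)+10\lambda$ to a node. For a plain node, a payment $p(4)=2$ comes together with a payment $p(1)=-2$, and no other payment is positive. Now let the node be non-plain.

If $\lambda\ge2$, the payments total at most $3k$. If $\lambda=1$, the node is attached to at most one core, and $k\ge3$. So some core pays at most $3e-5$, and the total is at most $3k-5$.

If $\lambda=0$ and $k\ge9$, the total is at most $4k/3\le3(k-5)$. If $k=8$, the total is at most $9$: we have $p(e)\le e$ for $e\le8$ except that $p(3)=4$, and two threes leave two edges that contribute at most $1$. If $k=7$, the total is at most $6$. Indeed, $p(e)\le e-1$ for $e\le7$ with $e\notin\{3,6\}$, we have $p(6)+p(1)=4$, and a three leaves four edges that contribute at most $2$.

\medskip
\emph{Cores.} Let $K$ be the core of a region $X$. Let $y$ be the small component in $X$, if there is one. Put $e_y=e(K,y)$, with $e_y=0$ if there is none. Every other small component has at most one edge to $K$, since otherwise it could be added to $X$ without increasing $\out(X)$.

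Exactly $|K|$ neighbors send an arc to $K$. Call the other neighbors \emph{passive}. Let $\nu$ be the number of passive neighbors, let $\mu$ be the number of attached nodes, and put
\[
\rho=\nu-\mu+\max\{e_y-1,0\}.
\]

\begin{claim}\label{cl:rho}
We have $\rho\le3$. Moreover, $\rho\le2$ unless $y=d$ or $e_y=3$.
\end{claim}

\begin{proof}
Let $Z\ne y$ be a passive neighbor that is not attached. Either $Z$ lies outside $X$, and an arc from $K$ to $Z$ leaves $X$, or $Z$ is a node in $X$ whose outgoing arc leaves $X$. These arcs are distinct and do not go to the sink. So the number $u$ of such neighbors is at most $2$ if there is no $y$, at most $1$ if $y\ne d$, and $0$ if $y=d$.

We have $\nu-\mu\le u$, or $\nu-\mu\le u+1$ if $y$ is a passive neighbor. If $y\ne d$ and $e_y=3$, then $y$ is not passive. This proves the claim except when $y\ne d$, $e_y=2$ and $y$ is passive.

In that case both arcs into $y$ come from $K$. Follow the edge of $F$ at $y$. If it leaves $X$, then $u=0$. Otherwise it enters a node $N\subseteq X$. If the arc out of $N$ leaves $X$, then again $u=0$. If not, this arc enters $K$, so $N$ is attached and not passive. In each case $\nu-\mu\le1$, so $\rho\le2$.
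\end{proof}

Call a neighbor \emph{inner} if it is a plain node with $2$, $3$ or $5$ edges to $K$, and \emph{outer} otherwise. Let $n$ be the number of outer neighbors, and let $b$ be the number of dead half-edges at $K$. Let $H$ be the bipartite subgraph of $G$ formed by $K$, the inner neighbors, and the edges between them. Suppose that $H$ has $a$ ports at $K$ and $a'$ ports at the inner neighbors, and put $\delta=a+a'$. There are $|K|+\nu-n$ inner neighbors, so
\begin{equation}\label{eq:aa}
a-a'=5(n-\nu).
\end{equation}
The final charge of $K$ is $-\Pi$, where $\Pi$ is $3b$ plus the payments of $K$. An outer neighbor with $e$ edges receives at least $(4e-10)/3$, with two modifications. An attached node receives at least $10/3$ more than this, and $y$ receives exactly $\frac{10}3(e_y-1)$ less. The outer neighbors have $a-b$ edges to $K$ in total. Using \eqref{eq:aa}, we obtain
\begin{equation}\label{eq:Pi}
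\Pi\ge\tfrac23\,\delta+\tfrac53\,b-\tfrac{10}3\,\rho.
\end{equation}
If $y=d$, then $\Pi\ge-10$, and this is the one exceptional core. In all other cases we show that $\Pi\ge0$. Since $\Pi$ is an integer, it suffices to show that $\Pi>-1$.

\emph{Case 1: $\rho\le2$ and $H$ has at least two vertices.} Then $\delta\ge8$ by Lemma~\ref{lem:ports}(a). So \eqref{eq:Pi} suffices unless $\delta=8$, $b=0$ and $\rho=2$, when its right side is $-4/3$. In that case $a=a'=4$ and $n=\nu$. Hence $\rho=v+e_y$, where $v$ counts the outer neighbors other than $y$ that are not attached.

If one of these $v$ neighbors has $2$ or $3$ edges to $K$, or an attached node has $1$ or $2$, then its payment exceeds the estimate used in \eqref{eq:Pi} by at least $5/3$, and we are done. One of these possibilities must occur. Otherwise, since $a=4$ and $v+e_y=2$, the $v$ neighbors and $y$ take exactly two edges, and the remaining two edges go to attached nodes that each take at least three.

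\emph{Case 2: $\rho\le2$ and $H$ is a single vertex $s$.} As $G$ has no parallel edges, $e_y\le1$. So $s$ has $1+\nu-\mu=1+\rho\le3$ neighbors that are not attached. Suppose that $j$ of them have one edge to $s$; these receive $-2j$ in total.

Consider the other $5-j$ half-edges at $s$. Each dead one contributes $3$ to $\Pi$, and so does each edge to an attached node with at most two edges to $s$. Any other neighbor with $2$, $3$ or $4$ edges receives at least $1$, $4$ or $2$, respectively. For $j=3,2,1,0$ these half-edges therefore contribute at least $6,4,2,0$, and $\Pi\ge0$.

\emph{Case 3: $\rho=3$.} By Claim~\ref{cl:rho} we have $e_y=3$, so $\mu=0$ and $\nu=1$. Let $m$ inner neighbors have $2$ or $3$ edges to $K$, so that $a'\ge2m$. Consider the bipartite subgraph with one class $K$, whose other class $P$ consists of $y$ and the inner neighbors with five edges to $K$. The only ports at $P$ form the loop at $y$, and $|K|-|P|=n+m-2$. This subgraph has $4+5(n+m-2)$ ports, so both parts of Lemma~\ref{lem:ports} together give $n+m\ge4$. By \eqref{eq:aa}, $\delta=2a'+5(n-1)$.

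If $n\ge3$, then $\delta\ge14$ and \eqref{eq:Pi} suffices. If $n=2$, then $\delta\ge13$, and \eqref{eq:Pi} suffices unless $\delta=13$ and $b=0$. Then $a=9$, so the outer neighbor other than $y$ has six edges to $K$, and $\Pi=p(6)-6=0$. If $n=1$, then $3+b=a=a'\ge6$, and $\Pi=3b-6>0$.

This completes the proof of Theorem~\ref{thm:factor}. \qed

\section{Proofs of Theorems \ref{thm:three} and \ref{thm:main}}\label{sec:three}

In this section all hypergraphs have maximum degree at most $3$ and may have repeated edges. Colorings use red, blue and white. An edge is \emph{good} if red or blue occurs in it exactly once.

A \emph{block} consists of four vertices $v_1,\dots,v_4$ and six distinct edges $E_{ij}$ with $v_i,v_j\in E_{ij}$. These vertices lie in no further edges. A block is \emph{pendant} if at least five of its edges have size two. We first color hypergraphs that have small edges and no pendant block, and then reduce the general case to this one.

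\subsection{Small edges}

\begin{lemma}\label{lem:small}
If all edges of $\HH$ have size $2$, $3$ or $4$, and $\HH$ has no pendant block, then some coloring makes every edge good.
\end{lemma}

The proof is an exchange argument of the type used for Brooks' theorem by Catlin \cite{Cat}; see also \cite{CR}.

\begin{proof}
For a vertex set $T$, the \emph{load} of an edge $E$ is $|E\cap T|$. An edge is \emph{private} if its load is $1$, and \emph{shared} if its load is at least $2$. The \emph{components} of $T$ are the classes of the equivalence relation generated by lying in a common edge. A component is \emph{even} if each of its vertices lies in exactly two shared edges and none of its edges has load $3$.

Suppose that every vertex of a component $C$ has a private edge. Let $J(C)$ be the connected graph whose vertices are the shared edges meeting $C$, in which each $v\in C$ is a \emph{link} joining the at most two shared edges that contain it. If $C$ is even, then $J(C)$ is Eulerian and so has no bridge. Hence for $v\in C$ the set $C-v$ is a component of $T-v$, and it is not even.

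\begin{claim}\label{cl:odd}
If such a component $C$ is not even, then it can be colored red and blue so that every edge meeting $C$ is good.
\end{claim}

\begin{proof}
We may assume that $C$ has a shared edge. If one, two or three vertices of an edge are red or blue, then a further vertex can be colored red or blue so that the edge is good.

Suppose that some link has only one end $E$. Root a spanning tree of $J(C)$ at $E$, and color all other links outside the tree arbitrarily. Working from the leaves to the root, make each shared edge good by means of the link to its parent. For $E$, use the one-ended link.

Otherwise some edge $E$ has load $3$. If one of its links is not a bridge, detach that link from $E$ and apply the first case. The other two links at $E$ get different colors, so $E$ is good. If all three links are bridges, delete $E$ and color the three parts by the first case. Then exchange red and blue in one part if necessary.
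\end{proof}

Now let $T$ be a smallest set that meets all edges. Each $v\in T$ has a private edge. If $v$ lies in an even component, then this edge is unique, and we denote it by $P(v)$. A \emph{twin} of such a $v$ is a vertex outside $T$ that lies in both shared edges of $v$. A component is \emph{bad} if it is even, has at least three vertices, and none of its vertices has a twin.

\begin{claim}\label{cl:nobad}
If $T$ has no bad component, then some coloring makes every edge good.
\end{claim}

\begin{proof}
Color the components that are not even by Claim~\ref{cl:odd}. Color each even component of size two with one red and one blue vertex. In each remaining component $C$, choose a vertex $v_C$ with a twin $u_C$, and color $C-v_C$ by Claim~\ref{cl:odd}. The two shared edges of $v_C$ have load $2$, because they contain $u_C$. We shall color one of $u_C,v_C$ red and the other blue, and leave all remaining vertices white.

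Every edge then has a \emph{safe} color, red or blue, that can be added any number of times without harm. For a shared edge of $v_C$, it is the color of its other vertex in $C$. For $P(v_C)$, it is the color of $u_C$. Every other edge is already good, and we take the color opposite to one that is unique in it.

Each $u_C$ lies in at most one edge besides the two shared edges of $v_C$, and we require that it gets the safe color of that edge. So each $u_C$ must either take a given color or agree with one given $u_{C'}$. These requirements can be met simultaneously.
\end{proof}

Call a smallest set $T$ meeting all edges \emph{optimal} if it has as few bad components as possible. Suppose, for a contradiction, that this number is positive.

\begin{claim}\label{cl:swap}
Let $T$ be optimal, let $v$ lie in a bad component $C$, and let $u\in P(v)-v$. Then $T-v+u$ is optimal, and $u$ lies in one of its bad components, with private edge $P(v)$.
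\end{claim}

\begin{proof}
The set $T-v+u$ meets all edges. Any of its bad components that avoids $u$ is a bad component of $T$ other than $C$. Now use the optimality of $T$.
\end{proof}

\begin{claim}\label{cl:return}
Let $T$ be optimal, let $v$ lie in a bad component $C$, and put $R=C-v$. Let $T'$ be optimal, and let $u\in T'$ be such that $R$ is a component of $T'-u$ and $R+u$ lies in an even component of $T'$. Then either $u=v$, or $|C|=3$ and $u$ lies in all three private edges of $C$.
\end{claim}

\begin{proof}
Let $u\ne v$. Then $u\notin T$ and $v\notin T'$. A shared edge of $v$ with load $4$ in $T$ would have load $3$ in $T'$. So the shared edges $E,E'$ of $v$ meet $T$ in $\{v,w\}$ and $\{v,w'\}$, where $w\ne w'$ because $|C|\ge3$. In $T'$ the vertex $w$ lies in two shared edges, so $u\in E$ or $u\in P(w)$. Likewise $u\in E'$ or $u\in P(w')$. Since $u$ is not a twin of $v$, we may assume that $u\in P(w)$.

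By Claim~\ref{cl:swap}, $u$ lies in a bad component of $T^*=T-w+u$. So $u\notin E'$, as otherwise $E'$ would have load $3$ in $T^*$. Hence $u\in P(w')$, and by symmetry $u\notin E$. The vertex $w'$ has a private edge in $T^*$, and this must be an edge that meets $T$ in $\{w,w'\}$. Thus $C=\{v,w,w'\}$. Finally, $v$ lies in the same component of $T^*$ as $u$, so it has two shared edges there. This forces $u\in P(v)$.
\end{proof}

\begin{claim}\label{cl:exit}
Let $T$ be optimal, let $C$ be a bad component, and let $D$ be one of its private edges. After possibly replacing $C$ by another bad component that meets the same edges, keeping $T$ optimal, there are $v\in C$ and $u\in P(v)-v$ such that $P(v)\ne D$ and $u$ shares no edge with $C-v$.
\end{claim}

\begin{proof}
Let $D=P(p)$, and suppose that $C$ itself does not work. By Claims~\ref{cl:swap} and~\ref{cl:return}, $C=\{p,q,s\}$, and every vertex of $P(q)-q$ or $P(s)-s$ lies in all three private edges. Let $t$ be such a vertex. Then $\{p,s,t\}$ is a bad component of the optimal set $T-q+t$, and a second such vertex would be a twin of $t$ there. Hence $P(q)=\{q,t\}$ and $P(s)=\{s,t\}$.

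The block on $p,q,s,t$ is not pendant, so some shared edge of $C$ contains a vertex $u\notin T$. By symmetry between $q$ and $s$, we may assume that this edge contains $q$. In $T-q+t$ it is the private edge of some $v\in\{p,s\}$. If $u$ shared an edge with $\{p,s,t\}-v$, then by Claims~\ref{cl:swap} and~\ref{cl:return} it would lie in all three private edges of $\{p,s,t\}$. It would then be a twin of $q$ in $T$, which is impossible.
\end{proof}

Start with an optimal set $T_0$, a bad component $C_0$, and a private edge $D_0$ of $C_0$. Given $T_i,C_i,D_i$, apply Claim~\ref{cl:exit}, modifying $T_i$ and $C_i$ if necessary, to get vertices $v_i$ and $u_i$. Put
\[
R_i=C_i-v_i,\qquad D_{i+1}=P(v_i),\qquad T_{i+1}=T_i-v_i+u_i,
\]
and let $C_{i+1}$ be the bad component of $T_{i+1}$ that contains $u_i$. Note that $R_i$ meets $D_i$.

We show by induction that $R_0,\dots,R_i$ are distinct components of $T_{i+1}$, all different from $C_{i+1}$. They are components of $T_{i+1}-u_i$, and $u_i$ shares no edge with $R_i$. Suppose that it shares an edge with $R_h$ for some $h<i$. By Claim~\ref{cl:return}, each edge containing $u_i$ either meets $R_h$ or equals $D_{h+1}$, which meets $R_{h+1}$. But $u_i$ has a private edge in $T_{i+1}$, a contradiction.

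So the number of components of $T_i$ grows without bound, which is impossible. Hence an optimal set has no bad component, and Claim~\ref{cl:nobad} proves the lemma.
\end{proof}

\subsection{Contracting blocks}

From now on edges may be multisets. Sizes, degrees and colors are counted with multiplicity. Call $\HH$ \emph{tame} if there are a vertex set $T$ and a partition of the edges into \emph{main} and \emph{spare} edges with the following properties.
\begin{enumerate}[label=(T\arabic*)]
\item The restrictions of the main edges to $T$ have size $2$, $3$ or $4$, and they form no pendant block.
\item Every coloring of $T$ extends to all vertices so that the vertices outside $T$ in main edges are white, and every spare edge is good and has at most three non-white elements.
\end{enumerate}
For a block $B$, let $\HH/B$ arise by deleting $v_1,\dots,v_4$ and merging what remains of the six edges into one multiset $E^*$.

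\begin{lemma}\label{lem:lift}
If $\HH/B$ is tame, then so is $\HH$.
\end{lemma}

\begin{proof}
Take $T$ and the partition for $\HH/B$. Edges outside $B$ keep their status.

\emph{Case 1: $E^*$ is spare.} Declare all six edges spare. Given a coloring as in (T2) for $\HH/B$, we must color $v_1,\dots,v_4$. By symmetry, $E^*$ has exactly one red element, which comes from $E_{12}$, and at most two blue elements. Let $\beta_{ij}$ of the blue elements come from $E_{ij}$. We may assume that $\beta_{14}+\beta_{24}\le\beta_{13}+\beta_{23}$.

Color $v_3$ red. If $\beta_{14}=\beta_{24}=0$ and $\beta_{34}\le1$, color $v_4$ blue and $v_1,v_2$ white. Otherwise either $\beta_{34}=2$, or $\beta_{14}+\beta_{24}=\beta_{13}+\beta_{23}=1$. Then color $v_4$ white, and for $i=1,2$ color $v_i$ blue if $\beta_{i4}=0$ and white otherwise. In all cases $E_{14}$ and $E_{24}$ have exactly one blue element, the other four edges have exactly one red element, and no edge has more than three non-white elements.

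\emph{Case 2: $E^*$ is main, and its elements in $T$ come from at least two of the six edges, with at most two from each.} Add $v_1,\dots,v_4$ to $T$, and declare all six edges main. Their restrictions have size $2$, $3$ or $4$. At most four of them have size two, and these contain only the vertices $v_i$. The five edges of size two in a pendant block form a connected graph, so they would have to avoid $B$. They would then give a pendant block for $\HH/B$, with $E^*$ as the sixth edge if necessary.

\emph{Case 3: $E^*$ is main, and one edge, say $E_{12}$, provides all of its elements in $T$ or three out of four.} Keep $T$, declare $E_{12}$ main, and declare the other five edges spare. The restriction of $E_{12}$ to $T$ either equals that of $E^*$ or is a part of it of size three, so (T1) holds.

For (T2), color $v_1,v_2$ white. Apart from $v_3$ and $v_4$, the five spare edges have at most one non-white element in total. Color one of $v_3,v_4$ red and the other blue. If that element lies in $E_{1j}$ or $E_{2j}$ with $j\in\{3,4\}$, do so in such a way that $v_j$ gets the other color.
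\end{proof}

\subsection{Rounding}

We now run the rounding procedure of Beck and Fiala \cite{BF}, and contract blocks along the way. Let $x$ give each vertex a weight in $[0,1]$, and let some of the vertices of weight $1$ be declared \emph{fixed}.

A \emph{cluster} is obtained from a single edge by repeatedly adding a block of fixed vertices that shares exactly one edge with the edges chosen so far. A single edge is a \emph{trivial} cluster. The \emph{outer elements} of a cluster are the elements of its edges that are not vertices of its blocks, counted with multiplicity. The \emph{weight} $x(\CC)$ of a cluster $\CC$ is their total weight. A cluster is \emph{low} if at most one of its outer elements is fixed.

\begin{lemma}\label{lem:round}
Suppose that
\begin{enumerate}[label=\textup{(W\arabic*)}]
\item every edge of size at least $5$ has weight at most $3$, and
\item every low cluster has weight at least $3$.
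\end{enumerate}
Then $\HH$ is tame.
\end{lemma}

\begin{proof}
We use induction on the number of vertices, and then on the number of vertices that are not fixed. We take the first of the following steps that applies.

\emph{Step 1: some vertex has weight $0$.} Delete it and apply induction. The deleted vertex is always colored white.

\emph{Step 2: some vertex $v$ has weight $1$ and is not fixed.} We fix $v$, and we only have to check (W2). A low cluster in which $v$ is not a block vertex was a low cluster before. So let $v$ lie in a block $B$ of a cluster $\CC$. Removing $B$ splits $\CC$ into six clusters $\CC_{ij}$, all of which existed before $v$ was fixed, and
\[
x(\CC)=\sum_{i<j}\bigl(x(\CC_{ij})-2\bigr).
\]
Every term is nonnegative. Each of the three clusters $\CC_{ij}$ that contain $v$ either has a third fixed outer element or was low before. In both cases its term is at least $1$. Hence $x(\CC)\ge3$.

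\emph{Step 3: some nontrivial low cluster has weight exactly $3$.} Contract its blocks one after another. This turns the cluster into one edge of weight $3$ with at most one fixed element. That edge lies in no block of fixed vertices, so (W1) and (W2) still hold. Apply induction and Lemma~\ref{lem:lift}.

\emph{Step 4: there are $N\ge1$ vertices that are not fixed.} Their weights lie strictly between $0$ and $1$. Call an edge \emph{long} if it has size at least $5$. By (W1) and (W2), a low or long edge has at least three elements that are not fixed. An edge that is both low and long has at least four. So at most $N$ edges are low or long, and if there are exactly $N$, then none is both.

Hence there is a nonzero vector $z$, supported on the vertices that are not fixed, with $z(E)\ge0$ for low edges and $z(E)\le0$ for long edges. Indeed, fewer than $N$ homogeneous linear equations in $N$ unknowns have a nonzero solution, and so do $N$ homogeneous weak inequalities. Move $x$ in direction $z$ until the weight of a vertex reaches $0$ or $1$, or the weight of a nontrivial low cluster reaches $3$. Conditions (W1) and (W2) are preserved, and one of Steps 1--3 now applies.

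\emph{Step 5: all vertices are fixed.} By (W1) and (W2), all edges have size $2$, $3$ or $4$. If there is no pendant block, then $\HH$ is tame, with all vertices in $T$ and all edges main. Otherwise let $B$ be a pendant block. By (W2) its sixth edge has size $4$, so $E^*$ has size $2$ in $\HH/B$. A cluster of $\HH/B$ that contains $E^*$ expands to a cluster of $\HH$ with the same outer elements. So $\HH/B$ satisfies (W1) and (W2), and we apply induction and Lemma~\ref{lem:lift}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
Give every vertex weight $3/r$, and fix no vertex. All clusters are trivial and have weight $3$, so $\HH$ is tame by Lemma~\ref{lem:round}. The edges of $\HH$ are sets. By (T1) and Lemma~\ref{lem:small}, we can therefore color $T$ so that the restrictions of all main edges are good. By (T2), this coloring extends to one in which every edge is good.
\end{proof}

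\begin{proof}[Proof of Theorem \ref{thm:main}]
Clearly $f(r,1)=2$. Theorem~\ref{thm:AR} covers the case $r=2$ and the case $\Delta=2$, $r\ne5$. Theorem~\ref{thm:three} gives $f(r,3)\le3$ for $r\ge3$, and Lemma~\ref{lem:step} extends this to $f(r,\Delta)\le\Delta$ for all $r,\Delta\ge3$.

For $f(5,2)$ we use duality, as in \cite{AR}. Let $\HH$ be $5$-uniform with $\Delta(\HH)\le2$. Regard its edges as vertices, its vertices of degree two as edges, and its vertices of degree one as semi-edges. This gives a $5$-regular graph, which has a $\{1,4\}$-factor by Section~\ref{sec:factor}. Color the vertices of $\HH$ that belong to the factor red and all others blue. This coloring is conflict-free, so $f(5,2)=2$.

Finally, $f(r,3)\ge f(r,2)=3$ for $r\notin\{3,5\}$. The Fano plane gives $f(3,3)\ge3$, and Lemma~\ref{lem:53} gives $f(5,3)\ge3$.
\end{proof}

\section{Conclusions and Open Questions}

For $r,\Delta\ge3$ the bound of Pach and Tardos is never attained by an $r$-uniform hypergraph. The function $f(r,\Delta)$ is now known exactly for $\Delta\le3$, and up to an absolute constant factor everywhere. We have not determined its exact values for $r\ge3$ and $\Delta\ge4$. For instance, Theorem~\ref{thm:main} only shows that $f(r,4)\in\{3,4\}$.

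Theorem~\ref{thm:factor} completes the case $t=1$ of the problem of Akbari and Kano. For $r\ge3$, every $r$-regular graph has a $\{1,r-1\}$-factor if and only if $r\in\{3,5\}$. The problem remains open for odd $r$ and odd $t\ge3$ with $3t<r<(t+1)(t+2)$. The first such case asks whether every $11$-regular graph has a $\{3,8\}$-factor.

\end{document}
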